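\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of Robinson's Hardy-to-Rellich theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robinson proved that, for a local Dirichlet form with suitable cut-off
functions, a Hardy inequality and a gradient bound on its weight imply a
Rellich inequality on the whole domain of the generator. We give a short proof,
with the same hypotheses and the same constant. The hard part of the original
proof, the passage from compactly supported functions to the domain of the
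generator, is reduced to completing a square. No chain rule, representation
theorem or energy measure is used.
\end{abstract}

\section{The theorem}

Let $X$ be a locally compact, $\sigma$-compact metric space and $\mu$ a Radon
measure of full support. Let $\E$ be a symmetric Dirichlet form on the real
space $L_2=L_2(X,\mu)$, and let $H\ge0$ be its self-adjoint operator. We write
$(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L_2$, and
$\E(u)=\E(u,u)$. A \emph{core} is a subspace of $D(\E)$ that is dense in the
form norm $(\E(u)+\|u\|^2)^{1/2}$.

Put $B=D(\E)\cap L_\infty$. Let $B_c$ consist of the compactly supported
functions in $B$, and $B_{\rm loc}$ of the functions that agree on each compact
set with some element of $B$. For $f,\xi\in B$ with $\xi\ge0$, define
\[
  \E_\xi(f)=\E(f,\xi f)-\tfrac12\,\E(\xi,f^2).
\]
For the Dirichlet integral this is $\int\xi\,|\nabla f|^2$. The form is
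\emph{local} if $\E(f,g)=0$ whenever $f,g\in D(\E)$ and $(f+a)g=0$ for some
$a\in\R$. In that case, for $\eta\in B_{\rm loc}$ and $v\in B_c$, one sets
$\E_{v^2}(\eta)=\E_{v^2}(f)$, where $f\in B$ agrees with $\eta$ on $\supp v$.
Locality makes this independent of the choice of $f$, and plays no other role
below.

\begin{theorem}[Robinson {\cite[Theorem 1.1]{Rob}}]\label{main}
Let $\E$ be local, $0\le\eta\in B_{\rm loc}$ and $0<\gamma<1$. Assume:
\begin{enumerate}
\item[\rm(I)] $\|\eta u\|^2\le\E(u)$ for all $u\in D(\E)$;
\item[\rm(II)] $\E_{v^2}(\eta)\le\gamma\,\|\eta^2v\|^2$ for all $v\in B_c$;
\item[\rm(III)] there is a net $\rho_\alpha\in B_c$ with $0\le\rho_\alpha\le1$
such that $(u,\rho_\alpha u)\to(u,u)$ and $\E_{u^2}(\rho_\alpha)\to0$ for all
$u\in B$.
\end{enumerate}
Then, for every $\varphi\in D(H)$,
\begin{equation}\label{rellich}
  \eta^2\varphi\in L_2
  \qquad\text{and}\qquad
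  \|H\varphi\|^2\ge(1-\gamma)^2\,\|\eta^2\varphi\|^2 .
\end{equation}
\end{theorem}

The paper \cite{Rob} also makes standing density assumptions on the continuous
functions in $B_c$. We do not need them.

\paragraph{Previous work.}
The method of deriving Rellich inequalities from Hardy inequalities and
gradient bounds goes back to Agmon \cite{Agm}; see also Grillo \cite{Gri}. It
gives \eqref{rellich} quickly for $\varphi\in D(H)\cap B_c$. The difficulty is
that such functions need not be dense in $D(H)$ for the graph norm of $H$.

Robinson's proof is the only one I know of the theorem in this generality. It
starts from Andersson's representation theorem for local forms and derives
product and chain rules from it. It then tests $H\varphi$ against
\[
  \rho_\alpha^2\,\Big(\frac{\eta}{1+\beta\eta}\Big)^2\,
  \frac{\varphi}{(1+\eps\varphi^2)^{1/2}} .
\]
Most of the work lies in carrying (II) over to the modified weight and in
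bounding the energy of this test function uniformly in $\eps$.

There are also analogues on graphs. Keller, Pinchover and Pogorzelski
\cite{KPP} treat finitely supported $\varphi$. Keller and Pogorzelski
\cite[Theorem 3.1]{KP} reach $\varphi\in D(H)$ by means of a multiplier lemma
and a Caccioppoli inequality. Their statement involves an auxiliary weight,
assumed bounded, which for \eqref{rellich} would be $\eta^2$.

\paragraph{What is new.}
The new point is that the easy inequality
\[
  \E(v,\eta^2v)\ge(1-\gamma)\|\eta^2v\|^2\qquad(v\in B_c),
\]
found in the first paragraph of Robinson's proof, already implies
\eqref{rellich} on all of $D(H)$ once $B_c$ is a core of the \emph{form}. This
is Lemma~\ref{transfer}, a Hilbert space argument of a few lines. Thus (II) is
never needed for a modified weight, and the energy of the test function is
never estimated. The only other ingredient is one product inequality,
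Lemma~\ref{product}, which we prove from the positivity of $e^{-tH}$. It gives
both the easy inequality and the core property.

Section~\ref{cons} records some by-products. For regular forms (III) can be
omitted, the argument applies to non-local forms, and Robinson's second
theorem follows without the Agmon metric used in \cite{Rob}.

\paragraph{Standard facts.}
Let $T_t=e^{-tH}$. We use only the following basic properties of Dirichlet
forms; see \cite[Chapter 1]{FOT} or \cite[Chapter I]{BH}.
\begin{enumerate}
\item[(a)] $B$ is an algebra and a core. If $f\in B$ and $F\colon\R\to\R$ is
Lipschitz with $F(0)=0$, then $F(f)\in B$.
\item[(b)] $T_t$ acts as a positivity preserving contraction on $L_1$, $L_2$
and $L_\infty$.
\item[(c)] (Spectral theorem.) If $f,g\in D(\E)$, then $T_tf\in D(H)$ for
$t>0$. As $t\downarrow0$, we have $T_tf\to f$ in the form norm and
$t^{-1}(f,g-T_tg)\to\E(f,g)$.
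\end{enumerate}

\section{The proof}

The first lemma holds for any densely defined, closed, non-negative symmetric
form on $L_2$. It uses the Yosida approximation $V/(1+\eps V)$, a classical
device in the perturbation theory of accretive operators. Lower bounds on
$(Hv,Vv)$ are also a familiar hypothesis in that theory; see \cite{BCP,Oka}.

\begin{lemma}\label{transfer}
Let $V\colon X\to[0,\infty)$ be measurable and let $\kappa>0$. Let $\C$ be a
core that is invariant under multiplication by $V$ and by $(1+\eps V)^{-1}$
for every $\eps>0$. Suppose that
\[
  \E(v,Vv)\ge\kappa\,\|Vv\|^2\qquad\text{for all }v\in\C .
\]
Then $V\varphi\in L_2$ and $\kappa\,\|V\varphi\|\le\|H\varphi\|$ for all
$\varphi\in D(H)$.
\end{lemma}

\begin{proof}
Fix $\varphi\in D(H)$ and $\eps>0$, and put $V_\eps=V/(1+\eps V)$. For
$u\in\C$, let $v=u/(1+\eps V)$ and $g=Vv=V_\eps u$. Then $v,g\in\C$ and
$v=\varphi+(u-\varphi)-\eps g$. Hence
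\begin{align*}
  \kappa\|g\|^2\le\E(v,g)
  &=(H\varphi,g)+\E(u-\varphi,g)-\eps\,\E(g)\\
  &\le\|H\varphi\|\,\|g\|+\frac1{4\eps}\,\E(u-\varphi),
\end{align*}
where the last step uses $\E(u-\varphi-2\eps g)\ge0$. Let $u\to\varphi$ in the
form norm. Since $V_\eps$ is bounded, $g\to V_\eps\varphi$ in $L_2$, and we
obtain $\kappa\|V_\eps\varphi\|\le\|H\varphi\|$. Now let $\eps\downarrow0$ and
use monotone convergence.
\end{proof}

For local forms the next inequality is a well-known identity
(cf.\ \cite[Lemma 2.2]{Rob}). We need only one direction, which holds for every
Dirichlet form. The proof adapts the usual semigroup proof that
$\E_\xi(f)\ge0$.

\begin{lemma}\label{product}
If $f,u\in B$, then $\E(fu)\le\E(u,f^2u)+\E_{u^2}(f)$.
\end{lemma}

\begin{proof}
For a bilinear form $q$ on $B$ put
\[
  R(q)=q(u,f^2u)+q(f,u^2f)-\tfrac12\,q(u^2,f^2)-q(fu,fu).
\]
We must show that $R(\E)\ge0$. Let $q_t(v,w)=(v,T_tw)$, and note that
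$R(q_0)=\frac12\|fu\|^2$.

Fix $t>0$ and write $T=T_t$. Expand $T[(f-a)^2(u-b)^2](x)$ as a polynomial in
$(a,b)\in\R^2$. By (b), for $x$ outside a single null set, this polynomial is
non-negative at all rational points, and hence everywhere. Taking $a=f(x)$ and
$b=u(x)$ gives, almost everywhere,
\begin{align*}
 0\le{}& T(f^2u^2)+f^2u^2\,T1+\big[u^2\,T(f^2)+f^2\,T(u^2)\big]+4fu\,T(fu)\\
 &-2\big[u\,T(f^2u)+f^2u\,Tu\big]-2\big[f\,T(u^2f)+u^2f\,Tf\big].
\end{align*}
Integrate over $X$. By (b), each of the first two terms contributes at most
$\|fu\|^2$. The other terms are products of two $L_2$ functions, and by the
symmetry of $T$ they contribute $-4R(q_t)$ in total. Thus
\[
  0\le2\|fu\|^2-4R(q_t)=4R(q_0-q_t).
\]
Divide by $4t$, let $t\downarrow0$, and use (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We check the hypotheses of Lemma~\ref{transfer} for $\C=B_c$, $V=\eta^2$ and
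$\kappa=1-\gamma$.

\smallskip
\emph{Invariance.} Let $v\in B_c$, and let $f\in B$ agree with $\eta$ on
$\supp v$. By (a), the functions
\[
  \eta v=fv,\qquad \eta^2v=f^2v,\qquad
  \frac{v}{1+\eps\eta^2}=v-\frac{\eps f^2}{1+\eps f^2}\,v
\]
all lie in $B_c$.

\smallskip
\emph{The lower bound.} With the same $v$ and $f$, apply (I),
Lemma~\ref{product} and (II) in turn:
\[
  \|\eta^2v\|^2\le\E(\eta v)\le\E(v,\eta^2v)+\E_{v^2}(\eta)
  \le\E(v,\eta^2v)+\gamma\,\|\eta^2v\|^2 .
\]

\emph{$B_c$ is a core.} The space $D(H)\cap L_\infty$ contains $T_tB$ for all
$t>0$, so it is a core by (a) and (c). It therefore suffices to approximate
each $u\in D(H)\cap L_\infty$ by the functions $\rho_\alpha u\in B_c$. By
(III),
\[
  \|u-\rho_\alpha u\|^2\le(u,(1-\rho_\alpha)u)\to0 .
\]
By Lemma~\ref{product} and (III),
\begin{align*}
  \E(u-\rho_\alpha u)
  &=\E(u)-2\,\E(u,\rho_\alpha u)+\E(\rho_\alpha u)\\
  &\le\E\big(u,(1-\rho_\alpha)^2u\big)+\E_{u^2}(\rho_\alpha)\\
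  &\le\|Hu\|\,\|u-\rho_\alpha u\|+\E_{u^2}(\rho_\alpha)\to0 .
\end{align*}

Lemma~\ref{transfer} now gives \eqref{rellich}.
\end{proof}

\section{By-products}\label{cons}

Condition (III) served only to show that $B_c$ is a core. (On graphs, this
link between cut-off functions and the form domain appears in
\cite[Section 2]{KP}.) For a regular Dirichlet form, $B_c$ is a core by
definition.

\begin{corollary}
Let $\E$ be a Dirichlet form, local or not, for which $B_c$ is a core. Let
$\eta\in B_{\rm loc}$ satisfy {\rm(I)}, and suppose that for some $\gamma<1$
\begin{equation}\label{weak}
  \E(\eta v)-\E(v,\eta^2v)\le\gamma\,\|\eta^2v\|^2
  \qquad\text{for all }v\in B_c .
\end{equation}
Then \eqref{rellich} holds for all $\varphi\in D(H)$. In particular,
Theorem~\ref{main} holds for regular local forms without {\rm(III)}.
\end{corollary}

\begin{proof}
The invariance of $B_c$ was proved using only (a). The lower bound in
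Lemma~\ref{transfer} follows from (I) and \eqref{weak}. For local forms, (II)
implies \eqref{weak} by Lemma~\ref{product}.
\end{proof}

On a graph, \eqref{weak} is the weak eikonal inequality of \cite{KPP}, with
both weights there equal to $\eta^2$.

Finally we recover Robinson's second theorem. Let $\Omega\subsetneq\R^d$ be a
domain and $d_\Omega$ the distance to its complement. For
$\delta,\delta'\ge0$ put
\[
  c(s)=s^\delta(1+s)^{\delta'-\delta},\qquad
  c_\Omega=c\circ d_\Omega,\qquad
  \nu=\max_{\delta\wedge\delta'\le t\le\delta\vee\delta'}(1-t/2)^2 .
\]
Let $h$ be the closure in $L_2(\Omega)$ of the form
$\int c_\Omega|\nabla u|^2$ on $C_c^\infty(\Omega)$, and let $H$ be its
operator.

\begin{corollary}[Robinson {\cite[Theorem 1.2]{Rob}}]
Suppose that $a_1>\nu$ and $h(u)\ge a_1\|c_\Omega^{1/2}d_\Omega^{-1}u\|^2$ for
all $u\in D(h)$. Then
$\|H\varphi\|\ge(a_1-\nu)\,\|c_\Omega d_\Omega^{-2}\varphi\|$ for all
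$\varphi\in D(H)$.
\end{corollary}

\begin{proof}
Let $\C$ be the space of Lipschitz functions with compact support in $\Omega$.
By mollification, $\C\subseteq D(h)$ and $h$ is given on $\C$ by the same
integral. Since $\C\supseteq C_c^\infty(\Omega)$, it is a core. The function
$\eta=(a_1c_\Omega)^{1/2}/d_\Omega$ is locally Lipschitz, so $\C$ is invariant
under multiplication by $\eta$ and by $(1+\eps\eta^2)^{-1}$.

The quantity $sc'(s)/c(s)=(\delta+\delta's)/(1+s)$ lies between $\delta$ and
$\delta'$, and $|\nabla d_\Omega|\le1$. Hence
$|\nabla\eta|^2\le\nu\,\eta^2/d_\Omega^2$, that is,
$c_\Omega|\nabla\eta|^2\le(\nu/a_1)\,\eta^4$ almost everywhere. For $v\in\C$
it follows that
\[
  h(v,\eta^2v)=h(\eta v)-\int_\Omega c_\Omega|\nabla\eta|^2v^2
  \ge(1-\nu/a_1)\,\|\eta^2v\|^2 .
\]
Apply Lemma~\ref{transfer} with $V=\eta^2$ and $\kappa=1-\nu/a_1$.
\end{proof}

\end{document}
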